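\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\ptau}{\partial_\tau}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Effective Dynamics in Magnetic Relaxation: a Short Proof]{A Short Proof of the Effective Dynamics in a Model of Magnetic Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Moffatt's one dimensional model of magnetic relaxation as the resistivity $\eps$ tends to zero. Cobb, S\'anchez-Sim\'on del Pino and Vel\'azquez showed that, on times of order $\eps^{-1}$, a magnetic field $b$ without zeros follows an effective equation for as long as that equation has a solution. We give a short and self-contained proof of their theorem. It rests on a maximum principle for the derivative of the complex reciprocal $1/b$, in which the singular term has a favourable sign, so that one estimate covers both time scales of the problem. The proof yields convergence of all derivatives and a formula for the initial datum of the effective equation. We also deduce finite time blow-up for that equation from the conservation of the magnetic flux.
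\end{abstract}
\maketitle

{\footnotesize\textbf{Key words:} Magnetic Relaxation, Singular Limits, Maximum Principle, Curve Shortening Flow.

\smallskip
\textbf{Mathematics Subject Classification (MSC2020):} 35Q35 (main), 35B25, 35B50, 35B44, 76W05 (secondary).\par}

\tableofcontents

\section{Introduction}

This article is concerned with the limit $\eps\to0^+$ in the equations
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t b+\px(ub)=\eps\px^2b,\\
\px u=\frac12|b|^2-\int_\T\frac12|b|^2,\qquad u(t,0)=0,
\end{cases}
\end{equation}
set on the torus $\T=\R/\Z$. The unknown $b(t,x)\in\R^2\simeq\mathbb C$ is a magnetic field orthogonal to the $x$ axis, $u$ is the velocity of the fluid along that axis, and $\eps$ is the resistivity. The condition $u(t,0)=0$ fixes the reference frame, as in \cite{CSV}.

Moffatt \cite{Moffatt} proposed this description of a tenuous viscous plasma in order to test Taylor's theory of relaxation \cite{Taylor}, after a study of unidirectional fields with Bajer \cite{BM}. The evolution starts with a fast stage, in which the motion of the fluid levels the magnetic pressure $\frac12|b|^2$, and continues with a slow diffusive stage. Other relaxation equations, without resistivity, are analysed in \cite{BFV} for incompressible fluids and in \cite{Kim} for compressible ones.

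The two stage picture for \eqref{eq:model} was made rigorous by Cobb, S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{CSV}. Their main theorem identifies the limit of the solutions on the slow time scale, up to the maximal time of existence of the limit system. Their proof, which is the only one we know of, begins with a bootstrap between three estimates, for $|b|$, $\px u$ and $\px b$. It continues with second order energy estimates, a parabolic H\"older estimate and an approximation of the identity for the velocity. The initial datum of the limit is found by comparison with the case $\eps=0$ over times of order $\log(\eps^{-1})$, and a second bootstrap reaches the maximal time. Our purpose is to give a simpler proof, which uses none of the results of \cite{CSV}.

\subsection{Main Ideas and Statement of the Results}

In terms of the slow time $\tau=\eps t$ and of $U=u/\eps$, system \eqref{eq:model} reads
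\begin{equation}\label{eq:slow}
\begin{cases}
\ptau b+\px(Ub)=\px^2b,\\
\eps\,\px U=\frac12|b|^2-\int_\T\frac12|b|^2,\qquad U(\tau,0)=0.
\end{cases}
\end{equation}
If $\px U$ stays bounded as $\eps\to0^+$, the limit field has the form $b=R(\tau)e^{i\theta(\tau,x)}$. For such a field the first equation, divided by $b$, becomes
\begin{equation}\label{eq:polar}
R'/R+\px U+i(\ptau\theta+U\px\theta)=-(\px\theta)^2+i\px^2\theta .
\end{equation}
Separating real and imaginary parts and using $\int_\T\px U=0$, one finds the limit system of \cite{CSV},
\begin{equation}\label{eq:limit}
\begin{cases}
\ptau\theta+U\px\theta=\px^2\theta,\\
\px U=\int_\T(\px\theta)^2-(\px\theta)^2,\quad U(\tau,0)=0,
\end{cases}
\qquad\text{and}\qquad R'=-R\int_\T(\px\theta)^2 .
\end{equation}
The difficulty is that $U$ has size $\eps^{-1}$ near $\tau=0$. We avoid it by following quantities which this large velocity cannot increase.

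\medskip

\textbf{The reciprocal of the field.} Compression amplifies $\px b$, and this is why a bound on $\px b$ requires a bound on $\px U$. In the equation for $\px(1/b)$ the compression terms cancel. Apart from transport, the velocity contributes a single term to the evolution of $|\px(1/b)|^2$, namely
\[
\px^2U\;\px|b|^{-2}=\frac1{2\eps}\,\px|b|^2\;\px|b|^{-2}\le0 .
\]
The maximum of $|\px(1/b)|^2$ therefore satisfies a Riccati inequality from which $\eps$ is absent. This inequality replaces both bootstrap arguments.

\medskip

\textbf{The vector potential as a curve.} The velocity $U$ only moves points along the plane curve $x\mapsto\int_0^xb$. Hence the fast stage leaves the curve in place and reparametrizes it with constant speed. If $b_0\in C^1(\T)$ has no zeros, we accordingly define $L>0$, the curve $\Gamma\in C^2(\R;\mathbb C)$ and the field $S(b_0)\in C^1(\T)$ by
\begin{equation}\label{eq:S}
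L:=\int_\T|b_0|,\qquad \Gamma\Big(\int_0^x|b_0|\Big):=\int_0^xb_0,\qquad S(b_0)(x):=L\,\Gamma'(Lx).
\end{equation}
Note that $|\Gamma'|=1$. We will recognize $S(b_0)$ as the initial datum of the limit directly, with no matching of time scales.

\medskip

\textbf{Statement of the results.} We use the same class of solutions of \eqref{eq:limit} as \cite[Section 5]{CSV}.

\begin{defi}\label{def:solution}
Let $R_0e^{i\theta_0}\in C^1(\T)$ have constant modulus $R_0>0$ and winding number $N$. A solution of \eqref{eq:limit} on $[0,T)$ with this datum is a field $Re^{i\theta}$ such that
\[
\theta-2\pi Nx\in L^4_{loc}([0,T);H^1(\T))\cap C([0,T);H^{-1}(\T)),\qquad\theta(0)=\theta_0,
\]
the equations for $(\theta,U)$ hold in the sense of distributions, and $R(\tau)=R_0\exp(-\int_0^\tau\|\px\theta\|_{L^2}^2)$. The maximal time of existence $T^\star$ is the supremum of the $T$ for which there is a solution.
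\end{defi}

\begin{teor}[see Theorems \ref{t:ideal} and \ref{t:main}]\label{t:intro}
Let $b_0\in H^2(\T)$ have no zeros. Then:
\begin{enumerate}
\item For $\eps=0$, the solution of \eqref{eq:model} with datum $b_0$ converges uniformly to $S(b_0)$ as $t\to\infty$.
\item System \eqref{eq:limit} with datum $S(b_0)$ has a unique solution $b=Re^{i\theta}$ on a maximal interval $[0,T^\star)$, with $T^\star>0$. The solutions $b_\eps$ of \eqref{eq:slow} with datum $b_0$ converge to $b$ in $C^k_{loc}((0,T^\star)\times\T)$ as $\eps\to0^+$, for every $k\geq0$.
\end{enumerate}
\end{teor}

For $k=1$ this is the main theorem of \cite{CSV} (Theorems 1.2 and 4.1 there), where $S(b_0)$ is defined as the limit in (1).

\medskip

\textbf{Relation to earlier work.} From \cite{CSV} we keep the scheme of compactness and uniqueness, the maximum principle for $|b|^2$, the damped equation for $\px U$, and the $L^2$ proof of uniqueness for \eqref{eq:limit}. The geometry of the limit system is also known. One dimensional resistive diffusion of force-free fields was studied by Low \cite{Low}, and its relation to the curve shortening flow is reviewed in \cite[Appendix C]{BS}. Tangential velocities that preserve or restore a constant speed parametrization are common in numerical analysis \cite{HLS,MS,EF}. Finally, Lemma \ref{l:key} is a Bernstein type estimate modelled on the usual short time bound for the curvature in geometric flows (see \cite{GH} for curves). Indeed, $|\px(1/b)|^2$ is the sum of $(\px|b|^{-1})^2$ and the squared curvature of $x\mapsto\int_0^xb$.

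\subsection{Organization of the Paper and Notation}

In Section \ref{s:ideal} we solve the case $\eps=0$ explicitly. Section \ref{s:fixed} contains a linear lemma and the existence theory for fixed $\eps>0$. The convergence theorem is proved in Section \ref{s:convergence}, independently of Section \ref{s:ideal}. Section \ref{s:blowup} gives conditions for $T^\star$ to be finite or infinite.

We write $z\cdot w={\rm Re}(z\bar w)$, while products without a dot are complex products. Norms refer to the variable $x\in\T$. We use the following classical facts.

\begin{itemize}
\item For $s>0$ one has (see \cite[Chapter 2]{BCD})
\begin{equation}\label{eq:product}
\|fg\|_{H^s}\le C_s\big(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s}\big).
\end{equation}
For $s>1/2$, the space $H^s$ embeds in $L^\infty$ and is thus an algebra.

\item The heat semigroup is a contraction on every $H^s$ and, as one sees on Fourier series,
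\begin{equation}\label{eq:heat}
\|e^{\tau\px^2}f\|_{H^{s+r}}\le C_r(1+\tau^{-r/2})\|f\|_{H^s}\qquad\text{for }r\ge0 .
\end{equation}

\item If $f(\tau,x)$ is real and smooth, then $F(\tau)=\max_\T f(\tau,\cdot)$ is locally Lipschitz, and for almost every $\tau$ we have $F'(\tau)=\ptau f(\tau,x)$ at each maximum point $x$ (see \cite[Section 3]{Hamilton}). At such a point, for any velocity $U$,
\begin{equation}\label{eq:max}
F'(\tau)\le\mL f(\tau,x),\qquad\text{where}\quad\mL:=\ptau+U\px-\px^2 .
\end{equation}
The reverse inequality holds for the minimum.

\item If $w\in L^4((0,T);H^1)$ and $\ptau w\in L^{4/3}((0,T);H^{-1})$, then $w\in C([0,T];L^2)$ and $\frac{\rm d}{{\rm d}\tau}\|w\|_{L^2}^2=2\langle\ptau w,w\rangle$ in the sense of distributions (the Lions--Magenes lemma, see \cite[Section II.5]{BF}).
\end{itemize}

\section{The Perfectly Conducting Fluid}\label{s:ideal}

When $\eps=0$, Lagrangian coordinates reduce \eqref{eq:model} to one scalar ODE.

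\begin{teor}\label{t:ideal}
Let $b_0\in C^1(\T)$ have no zeros. For $\eps=0$, system \eqref{eq:model} has a unique solution $\tilde b\in C^1([0,\infty)\times\T)$ with datum $b_0$, and $\|\tilde b(t)-S(b_0)\|_{L^\infty}\le Ce^{-L^2t}$.
\end{teor}

\begin{proof}
Given a solution $(\tilde b,\tilde u)$, let $X(t,\xi)$ be the flow of $\tilde u$ and $J=\partial_\xi X>0$. The condition $\tilde u(t,0)=0$ and the first equation give
\begin{equation}\label{eq:lagrange}
X(t,\xi)=\int_0^\xi J,\qquad \tilde b(t,X)=b_0/J .
\end{equation}
Since $\partial_tJ=J\,\px\tilde u(t,X)$, the second equation reads $\partial_t(J^2)=|b_0|^2-\mu J^2$, where $\mu(t)=\|\tilde b(t)\|_{L^2}^2$. This is linear in $J^2$. Setting $\lambda(t)=\int_0^t\exp(\int_0^s\mu)\dd s$, integrating, and then using $\int_\T J=1$, we obtain
\begin{equation}\label{eq:lambda}
\lambda'J^2=1+\lambda|b_0|^2,\qquad\lambda'=\Big(\int_\T\sqrt{1+\lambda|b_0|^2}\Big)^2,\qquad\lambda(0)=0 .
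\end{equation}
For $\lambda\ge0$, the right-hand side of this ODE is smooth and lies between $\max(1,L^2\lambda)$ and $1+\lambda\|b_0\|_{L^2}^2$. So the ODE has a unique solution, which is global. This determines $J$, and hence $\tilde b$.

Conversely, define $\lambda$, $J>0$, $X$ and $\tilde b$ by \eqref{eq:lambda} and \eqref{eq:lagrange}, and let $\tilde u(t,X)=\partial_tX$. As $J$ has mean one, $X(t,\cdot)$ is a diffeomorphism of $\T$ fixing $0$. Thus $\tilde b$ and $\tilde u$ are periodic and $C^1$, and $\tilde u(t,0)=0$. The first equation of \eqref{eq:model} holds by \eqref{eq:lagrange}. Differentiating the first identity in \eqref{eq:lambda} in time gives $2\px\tilde u=|\tilde b|^2-\lambda''/\lambda'$, which is the second equation because $\px\tilde u$ has mean zero.

Finally, for $t\ge1$ we have $\lambda\ge e^{L^2(t-1)}$ and $J=|b_0|/L+O(\lambda^{-1})$ uniformly in $\xi$. With $X_\infty(\xi)=L^{-1}\int_0^\xi|b_0|$, this gives
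\[
X=X_\infty+O(\lambda^{-1}),\qquad\tilde b(t,X)=L\,b_0/|b_0|+O(\lambda^{-1})=S(b_0)(X_\infty)+O(\lambda^{-1}).
\]
The estimate follows, since $S(b_0)$ is Lipschitz.
\end{proof}

\section{Smoothing and Well-Posedness for Positive Resistivity}\label{s:fixed}

All the regularity we need comes from one linear lemma. Fix $0<T<\infty$. We say that a family of functions $f=(f_\eps)$, indexed by some set of values $\eps\in(0,1]$, belongs to $\mB^s$ if it is bounded in $L^\infty((a,T);H^s)$ for every $a\in(0,T)$. A single function is regarded as a family with one member.

\begin{lemma}\label{l:linear}
Let $s\in\R$.
\begin{enumerate}
\item If $f\in\mB^s$ and $(\ptau-\px^2)f\in\mB^{s-1}$, then $f\in\mB^{s+2/3}$.
\item Let $f_\eps(\tau,x)$ and $\mu_\eps(\tau)$ be smooth, with $\mu_\eps\ge c>0$. If $\eps f\in\mB^s$ and $g:=\eps(\ptau-\px^2)f+\mu f\in\mB^s$, then $f\in\mB^s$.
\end{enumerate}
\end{lemma}

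\begin{proof}
We write Duhamel's formula from time $a>0$ and take $\tau\ge2a$. Assertion (1) follows from \eqref{eq:heat} with $r=5/3$, because $\tau^{-5/6}$ is integrable at $0$. In the setting of (2) we get
\[
\|f(\tau)\|_{H^s}\le e^{-ca/\eps}\|f(a)\|_{H^s}+\frac1\eps\int_a^\tau e^{-c(\tau-\sigma)/\eps}\|g(\sigma)\|_{H^s}\dd\sigma
\le\frac{\|\eps f(a)\|_{H^s}}{ca}+\frac1c\sup_{(a,T)}\|g\|_{H^s}.\qedhere
\]
\end{proof}

\begin{prop}\label{p:fixed}
Let $\eps>0$ and $b_0\in H^2(\T)$. System \eqref{eq:slow} has a unique solution in $C([0,\infty);L^2)$ with datum $b_0$. It is smooth for $\tau>0$ and belongs to $C([0,\infty);H^2)$.
\end{prop}

\begin{proof}
The quadratic map $b\mapsto U$ is bounded from $L^2$ to $L^\infty$, and from $H^s$ to $H^s$ if $s>1/2$. So $b\mapsto\px(Ub)$ is Lipschitz on bounded sets from $H^s$ to $H^{s-1}$, for $s=0$ and for $s>1/2$. For these $s$, Duhamel's formula, \eqref{eq:heat} with $r=1$ and the contraction principle give a unique solution in $C([0,T];H^s)$, where $T$ depends only on $\eps$, $s$ and a bound for $\|b_0\|_{H^s}$. The $L^2$ solution is smooth in $x$ for $\tau>0$, by Lemma \ref{l:linear}(1) with $s=0,\frac23,\frac43,\dots$, and then smooth in $\tau$ by the equation. It is global because
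\[
\frac12\frac{\rm d}{{\rm d}\tau}\|b\|_{L^2}^2=-\|\px b\|_{L^2}^2-\eps\|\px U\|_{L^2}^2\le0 .
\]
Continuity in $H^2$ at $\tau=0$ comes from the case $s=2$.
\end{proof}

\section{Convergence to the Limit System}\label{s:convergence}

This section is devoted to the following statement.

\begin{teor}\label{t:main}
Let $b_0\in H^2(\T)$ have no zeros, and let $(b_\eps,U_\eps)$ solve \eqref{eq:slow} with datum $b_0$. System \eqref{eq:limit} with datum $S(b_0)$ has a unique maximal solution $b=Re^{i\theta}$, its lifespan $T^\star$ is positive, and
\[
(b_\eps,U_\eps)\longrightarrow(b,U)\qquad\text{in }C^\infty_{loc}((0,T^\star)\times\T)\text{ as }\eps\to0^+.
\]
Moreover $b$ is continuous on $[0,T^\star)\times\T$. If $T^\star<\infty$, then
\begin{equation}\label{eq:rate}
24\,(T^\star-\tau)\|\px\theta(\tau)\|_{L^\infty}^2\ge1\quad\text{for }0<\tau<T^\star,\qquad\text{and}\qquad\int_0^{T^\star}\|\px\theta\|_{L^2}^4\dd\tau=\infty .
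\end{equation}
\end{teor}

The central estimate is Lemma \ref{l:key}. From it we obtain compactness in Proposition \ref{p:smooth} and the initial datum in Lemma \ref{l:curve}.

\subsection{Uniform Estimates}

In this subsection we drop the index $\eps$ and set
\[
p=\tfrac12|b|^2,\qquad E(\tau)=\int_\T p,\qquad W=\px U=\frac{p-E}\eps,\qquad K(\tau)=\max_\T\Big|\px\frac1b\Big|^2=\max_\T\frac{|\px b|^2}{4p^2},
\]
with $K(\tau)=\infty$ if $b(\tau)$ has a zero. Since $H^2\subset C^1$, the function $K$ is continuous wherever it is finite, including at $\tau=0$. With $\mL$ as in \eqref{eq:max}, we have
\begin{equation}\label{eq:p}
\mL b=-Wb,\qquad\mL p=-2Wp-|\px b|^2 .
\end{equation}
Let $p_+(\tau)$ and $p_-(\tau)$ be the maximum and the minimum of $p(\tau,\cdot)$. On any time interval where $b$ has no zeros, \eqref{eq:max} gives, almost everywhere,
\[
p_+'\le-\frac{2p_+}\eps(p_+-E),\qquad p_-'\ge\frac{2p_-}\eps(E-p_-)-4Kp_-^2 .
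\]
As $p_-\le E\le p_+$, it follows that
\begin{equation}\label{eq:three}
p_+'\le0,\qquad\Big(\frac1{p_-}\Big)'\le4K,\qquad(p_+-p_-)'\le-\frac{2p_-}\eps(p_+-p_-)+4Kp_-^2 .
\end{equation}
Thus the pressure is controlled by $K$. We now show that $K$ controls itself.

\begin{lemma}\label{l:key}
Let $\sigma\ge0$ be such that $K(\sigma)<\infty$. Then $K(\tau)\le2K(\sigma)$ for every $\tau\ge\sigma$ satisfying
\begin{equation}\label{eq:range}
24\,(\tau-\sigma)\,\|b(\sigma)\|_{L^\infty}^2K(\sigma)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $[\sigma,\sigma')$ be the largest interval starting at $\sigma$ on which $b$ has no zeros. On it, set $v=1/b$ and $z=\px v$, so that $\px b=-b^2z$. By the chain rule,
\[
\mL v=-b^{-2}\mL b-2b^{-3}(\px b)^2=Wv-2bz^2 .
\]
We differentiate in $x$. Since $\px\mL v=\mL z+Wz$, the term $Wz$ appears on both sides and cancels:
\[
\mL z=v\,\px W+2b^2z^3-4bz\,\px z .
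\]
The remaining singular term has a sign, because
\[
2z\cdot(v\,\px W)=\px|v|^2\;\px W=\px\Big(\frac1{2p}\Big)\frac{\px p}\eps\le0 .
\]
Therefore
\[
\mL|z|^2=2z\cdot\mL z-2|\px z|^2\le4|b|^2|z|^4+8|b||z|^2|\px z|-2|\px z|^2\le12|b|^2|z|^4 .
\]
By \eqref{eq:three} we have $|b|\le M:=\|b(\sigma)\|_{L^\infty}$, so \eqref{eq:max} gives $K'\le12M^2K^2$. Hence
\[
K(\tau)\le\frac{K(\sigma)}{1-12M^2K(\sigma)(\tau-\sigma)}\le2K(\sigma)
\]
for all $\tau\in[\sigma,\sigma')$ satisfying \eqref{eq:range}. If $\sigma'$ were finite and satisfied \eqref{eq:range}, the second inequality in \eqref{eq:three} would give $p_-(\sigma')>0$, against the definition of $\sigma'$.
\end{proof}

Lemma \ref{l:key} with $\sigma=0$ shows that the time
\begin{equation}\label{eq:T0}
T_0:=\sup\Big\{T>0\;:\;\limsup_{\eps\to0^+}\,\sup_{[0,T]}K_\eps<\infty\Big\}
\end{equation}
is positive. We will see that $T_0=T^\star$. For the rest of this subsection we fix $T<T_0$, and $\eps_0\le1$ such that $K$ is bounded on $[0,T]$ uniformly in $\eps\le\eps_0$. The constants $c,C>0$ do not depend on $\eps\le\eps_0$ or on $\tau\in(0,T]$. The first two inequalities in \eqref{eq:three} and the definition of $K$ give
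\begin{equation}\label{eq:bounds}
c\le|b|^2\le C,\qquad|\px b|\le C .
\end{equation}
The third one and Gr\"onwall's lemma then give
\begin{equation}\label{eq:W}
|W|\le\frac{p_+-p_-}\eps\le\frac C\eps e^{-c\tau/\eps}+C\le\frac C\tau .
\end{equation}

\begin{prop}\label{p:smooth}
For every $a\in(0,T)$, the functions $b$, $U$ and each of their derivatives in $(\tau,x)$ are bounded on $(a,T)\times\T$, uniformly in $\eps\le\eps_0$.
\end{prop}

\begin{proof}
Inserting $p=E+\eps W$ in \eqref{eq:p} and subtracting the mean, we find
\begin{equation}\label{eq:damped}
\eps(\ptau-\px^2)W+2EW=\int_\T G-G,\qquad G:=|\px b|^2+\eps U\px W+2\eps W^2 .
\end{equation}
Here $2E\ge c$ by \eqref{eq:bounds}, so Lemma \ref{l:linear}(2) applies to this operator.

\medskip

\textbf{STEP 1: Space Derivatives.} By \eqref{eq:bounds} and \eqref{eq:W}, we have $b,U\in\mB^1$. Assume that $b,U\in\mB^s$ for some $s\ge1$. Then $\px(Ub)\in\mB^{s-1}$, and Lemma \ref{l:linear}(1) shows that $b$, and with it $\eps W=p-E$, lies in $\mB^{s+2/3}$. Let $r=s-\frac13$. Since $H^r$ is an algebra, $|\px b|^2$ and $U\px(\eps W)$ lie in $\mB^r$. So does $\eps W^2$, by \eqref{eq:W} and the bound $\|\eps W^2\|_{H^r}\le C\|W\|_{L^\infty}\|\eps W\|_{H^r}$ from \eqref{eq:product}. Hence $G\in\mB^r$, and Lemma \ref{l:linear}(2) gives $W\in\mB^r$. As $U(\tau,0)=0$, this means $U\in\mB^{s+2/3}$. By induction, $b$ and $U$ belong to $\mB^\infty:=\bigcap_s\mB^s$, a class which is stable under products and under $\px$.

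\medskip

\textbf{STEP 2: Time Derivatives.} Let $n\ge1$ and assume that $\ptau^jb,\ptau^jU\in\mB^\infty$ for all $j<n$. The first equation in \eqref{eq:slow} gives $\ptau^nb\in\mB^\infty$. Hence $\ptau^nE$, $\eps\ptau^nW$ and $\eps\ptau^nU$ lie in $\mB^\infty$. So does $\ptau^nG$, because every term of $G$ that contains $U$ or $W$ carries a factor $\eps$. Differentiating \eqref{eq:damped} $n$ times in $\tau$, we see that
\[
\eps(\ptau-\px^2)\ptau^nW+2E\,\ptau^nW\in\mB^\infty .
\]
By Lemma \ref{l:linear}(2), $\ptau^nW\in\mB^\infty$, and thus $\ptau^nU\in\mB^\infty$. This closes the induction.
\end{proof}

The next lemma says that the curve $x\mapsto\int_0^xb$ moves at bounded speed, even during the fast stage. Recall $L$ and $\Gamma$ from \eqref{eq:S}.

\begin{lemma}\label{l:curve}
Set $A(\tau,x)=\int_0^xb$ and $m(\tau,x)=\int_0^x|b|$. For $x\in[0,1]$ and $\tau\in[0,T]$,
\[
|A(\tau,x)-\Gamma(m(\tau,x))|\le C\tau\qquad\text{and}\qquad|m(\tau,1)-L|\le C\tau .
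\]
\end{lemma}

\begin{proof}
The modulus $\rho=|b|$ solves $\ptau\rho+\px(U\rho)=\px^2\rho+\big((\px\rho)^2-|\px b|^2\big)/\rho$. Integrating this equation and the one for $b$ over $[0,x]$, and using $U(\tau,0)=0$, we obtain
\[
(\ptau+U\px)A=\big[\px b\big]_0^x,\qquad(\ptau+U\px)m=\big[\px\rho\big]_0^x+\int_0^x\frac{(\px\rho)^2-|\px b|^2}\rho .
\]
Both right-hand sides are bounded by \eqref{eq:bounds}. Since $|\Gamma'|=1$, the function $D=A-\Gamma(m)$ satisfies $|(\ptau+U\px)D|\le C$, and $D(0,\cdot)=0$ by the definition of $\Gamma$. The velocity vanishes at $x=0$ and $x=1$, so its flow maps $[0,1]$ onto itself. Integration along the flow gives the first inequality. The second is the equation for $m$ at $x=1$, integrated in time.
\end{proof}

\subsection{Identification of the Limit}

We need two energy estimates for the limit system.

\begin{lemma}\label{l:limit}
The following assertions hold.
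\begin{enumerate}
\item Two solutions of \eqref{eq:limit} on $[0,T)$ with the same datum coincide.
\item Let $T<\infty$. If a solution on $[0,T)$ is smooth for $\tau>0$ and $\int_0^T\|\px\theta\|_{L^2}^4<\infty$, then $\px\theta$ is bounded on $(T/2,T)\times\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=\px\theta$. For $x\in[0,1]$ we have $U(x)=\int_0^1(x-\mathbf 1_{y<x})\varphi(y)^2\dd y$, and the kernel is bounded by $1$. In particular $\|U\|_{L^\infty}\le\|\varphi\|_{L^2}^2$.

For (1), let $w=\theta_1-\theta_2$ and $h=\|\varphi_1\|_{L^2}+\|\varphi_2\|_{L^2}\in L^4_{loc}([0,T))$. The formula for $U$ gives $\|U_1-U_2\|_{L^\infty}\le h\|\px w\|_{L^2}$, and so
\[
\|(\ptau-\px^2)w\|_{L^2}=\|U_1\px w+(U_1-U_2)\varphi_2\|_{L^2}\le h^2\|\px w\|_{L^2}.
\]
By the Lions--Magenes lemma we may test against $w$. With Young's inequality this gives $\frac{\rm d}{{\rm d}\tau}\|w\|_{L^2}^2\le\frac12h^4\|w\|_{L^2}^2$. Hence $w=0$, and then $R_1=R_2$.

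For (2), we test the equation $(\ptau-\px^2)\varphi=-\px(U\varphi)$ against $\varphi$ and get
\[
\frac{\rm d}{{\rm d}\tau}\|\varphi\|_{L^2}^2\le\frac12\|U\varphi\|_{L^2}^2\le\frac12\|\varphi\|_{L^2}^4\,\|\varphi\|_{L^2}^2 .
\]
By Gr\"onwall's lemma $\varphi\in\mB^0$, so $\px(U\varphi)\in\mB^{-1}$. Lemma \ref{l:linear}(1) gives $\varphi\in\mB^{2/3}$, and $H^{2/3}\subset L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We prove convergence on $(0,T_0)$, and then that $T_0=T^\star$.

\medskip

\textbf{STEP 1: The Equation.} By Proposition \ref{p:smooth}, the Arzel\`a--Ascoli theorem and a diagonal argument, every sequence $\eps\to0^+$ has a subsequence along which $(b_\eps,U_\eps)$ converges in $C^\infty_{loc}((0,T_0)\times\T)$. The limit $(b,U)$ satisfies $\ptau b+\px(Ub)=\px^2b$ and $U(\tau,0)=0$. The second equation in \eqref{eq:slow} shows that $|b|=R(\tau)$ is independent of $x$, and $R>0$ by \eqref{eq:bounds}. Writing $b=Re^{i\theta}$, we obtain \eqref{eq:polar}, and hence \eqref{eq:limit}.

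\medskip

\textbf{STEP 2: The Initial Datum.} Passing to the limit in Lemma \ref{l:curve}, we find for small $\tau>0$ and $x\in[0,1]$ that
\[
\Big|\int_0^xb(\tau,y)\dd y-\Gamma(R(\tau)x)\Big|\le C\tau,\qquad|R(\tau)-L|\le C\tau .
\]
So $\int_0^xb(\tau)\to\Gamma(Lx)=\int_0^xS(b_0)$ as $\tau\to0^+$. By \eqref{eq:bounds} the functions $b(\tau)$, for small $\tau$, form a relatively compact subset of $C^0(\T)$. Therefore $b(\tau)\to S(b_0)$ uniformly.

Thus $b$ extends continuously and without zeros to $[0,T_0)\times\T$. Its winding number is constant, and $\theta$ can be chosen continuous up to $\tau=0$, where it equals the angle of $S(b_0)$. By \eqref{eq:bounds}, $\px\theta$ is bounded on $(0,T]\times\T$ for each $T<T_0$. Hence $b$ is a solution on $[0,T_0)$ in the sense of Definition \ref{def:solution}, and $T_0\le T^\star$. By Lemma \ref{l:limit}(1) the limit does not depend on the subsequence, so the whole family converges.

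\medskip

\textbf{STEP 3: The Maximal Time.} If $T_0=\infty$ the proof is complete, so assume $T_0<\infty$ and let $\sigma\in(0,T_0)$. The convergence just proved gives
\[
\|b_\eps(\sigma)\|_{L^\infty}^2K_\eps(\sigma)\longrightarrow\|\px\theta(\sigma)\|_{L^\infty}^2 .
\]
Suppose that $T>\sigma$ satisfies $24(T-\sigma)\|\px\theta(\sigma)\|_{L^\infty}^2<1$. For small $\eps$, Lemma \ref{l:key} gives $K_\eps\le2K_\eps(\sigma)$ on $[\sigma,T]$, and so $T\le T_0$ by \eqref{eq:T0}. Consequently
\[
24\,(T_0-\sigma)\|\px\theta(\sigma)\|_{L^\infty}^2\ge1\qquad\text{for all }\sigma\in(0,T_0).
\]
In particular $\px\theta$ is unbounded near $T_0$, and Lemma \ref{l:limit}(2) yields $\int_0^{T_0}\|\px\theta\|_{L^2}^4=\infty$. A solution on a longer interval would agree with $b$ on $[0,T_0)$ and would make this integral finite. Hence $T_0=T^\star$, and \eqref{eq:rate} holds.
\end{proof}

\section{Finite Time Blow-Up and Global Solutions of the Limit System}\label{s:blowup}

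Both $T^\star<\infty$ and $T^\star=\infty$ occur. In \cite{CSV}, blow-up is obtained for concentrated data by estimating a second moment, and global existence is obtained when the oscillation of $\theta_0$ is at most $1/\sqrt3$. The conservation law $\ptau b+\px(Ub)=\px^2b$ gives a quick route to both phenomena.

\begin{prop}\label{p:blowup}
In the setting of Theorem \ref{t:main}, let $N$ be the winding number of $b_0$.
\begin{enumerate}
\item If $N\ne0$ and $\int_\T b_0\ne0$, then $R\ge|\int_\T b_0|$ on $[0,T^\star)$ and
\[
T^\star\le\frac1{4\pi^2N^2}\log\frac{\int_\T|b_0|}{|\int_\T b_0|}<\infty .
\]
\item If $\nu\cdot b_0>0$ on $\T$ for some unit vector $\nu$, then $T^\star=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:S}, the fields $S(b_0)$ and $b_0$ have the same integral, the same winding number and the same set of directions.

For (1), the flux $\int_\T b$ is conserved, and $\int_\T(\px\theta)^2\ge(2\pi N)^2$ by the Cauchy--Schwarz inequality. Thus, for $\tau<T^\star$,
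\[
\Big|\int_\T b_0\Big|=\Big|\int_\T b(\tau)\Big|\le R(\tau)\le Le^{-4\pi^2N^2\tau}.
\]

For (2), choose $\sigma>0$ so small that $\nu\cdot b(\sigma)>0$, and then $C$ such that $|\px\theta(\sigma)|\le C\nu\cdot b(\sigma)$. The two functions $C\nu\cdot b\pm\px\theta$ solve the linear equation $\ptau f+\px(Uf)=\px^2f$, whose coefficients are smooth on $[\sigma,T^\star)\times\T$. By the maximum principle they remain non-negative. Hence $|\px\theta|\le CR\le CL$ on $[\sigma,T^\star)$, and \eqref{eq:rate} excludes $T^\star<\infty$.
\end{proof}

For example, (1) applies to $b_0=\frac12+e^{2\pi ix}$. It also shows that blow-up can take place while $R$ stays away from zero, a point left open in \cite{CSV}. The hypothesis of (2) means that $N=0$ and that the angle has oscillation less than $\pi$. The curve $\Gamma$ is then a graph, and the argument is a one dimensional form of the curvature estimate of Ecker and Huisken \cite{EH}.

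\section{Further Discussion and Conclusion}

The convergence theorem of \cite{CSV} comes down to the inequality $\mL|\px(1/b)|^2\le12|b|^2|\px(1/b)|^4$, which holds for every $\eps>0$. Used at $\tau=0$ it carries the solution through the fast stage, and used at later times it extends the convergence up to $T^\star$. The same argument constructs the solution of the limit system for the data $S(b_0)$. We have not revisited the local theory of \eqref{eq:limit} for $H^{1/2}$ data developed in \cite{CSV}, since the convergence theorem does not need it.

The method depends on the absence of zeros of $b$. It says nothing about data that vanish somewhere, or about the behaviour of $b_\eps$ after the time $T^\star$.

\end{document}
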